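\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of a theorem on square totients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freiberg and Pomerance proved that $x/\log x$ is the order of magnitude
of the count of distinct primes $p,q\le x$ with $(p-1)(q-1)$ a square.
We give a shorter proof of both bounds that quotes only textbook results.
It needs no zero-density estimates, no exceptional moduli and no moments
of $L(1,\chi)$.
\end{abstract}

\maketitle

\section{Introduction}

Landau asked in 1912 whether $p-1$ is a square for infinitely many primes
$p$. The question becomes tractable if $\phi(p)=p-1$ is replaced by the
totient of a product of two primes. Let $S(x)$ be the number of ordered
pairs of distinct primes $p,q\le x$ such that $(p-1)(q-1)$ is a square.
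We give a new proof of the main result of \cite{FP}.

\begin{theorem}[Freiberg and Pomerance]\label{thm:main}
For suitable absolute constants $0<c_1<c_2$, the inequalities
\[
 \frac{c_1x}{\log x}<S(x)<\frac{c_2x}{\log x}
\]
hold whenever $x\ge5$.
\end{theorem}

Earlier, Banks and Luca \cite{BL} and Freiberg \cite{Fre} had obtained
$S(x)\gg x/(\log x)^4$. The only previous proof of Theorem \ref{thm:main}
known to us is the one in \cite{FP}. Its lower bound uses the
Brun--Titchmarsh inequality and a theorem of Alford, Granville and
Pomerance \cite{AGP}, which rests on zero-density estimates and leaves
exceptional moduli to be removed. Its upper bound uses Brun's sieve, the
Siegel--Walfisz theorem, a lemma going back to Elliott on truncating Euler
products for most characters, and the negative moments of $L(1,\chi)$ from
Granville and Soundararajan \cite{GS}. Several mean value estimates for
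$\phi$ are also needed.

Of these tools we keep Brun's sieve and the Siegel--Walfisz theorem. In
place of all the others we quote one inequality, Vaughan's mean value
theorem, as found in Davenport's book. The main saving comes from applying
the sieve twice. One application leaves a product of local densities,
whose mean value must then be bounded. For the small primes in that
product, the required bound is the same sieve inequality in the other
variables, averaged over a full period (Lemma \ref{lem:twice}). The large
primes are controlled by a character sum estimate
(Lemma \ref{lem:char}), and this estimate also yields the lower bound.

We take from \cite{FP} the parametrization $p=am^2+1$, $q=an^2+1$, the
dyadic Cauchy--Schwarz argument for the lower bound, and the plan of
sieving in $a$ or in $m,n$ according to their sizes.
Lemma \ref{lem:squares} is a weak form of a theorem of Baier and Zhao
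\cite[Theorem 4]{BZ}, later extended by Baker \cite{Bak}. In our short
range it has a brief proof, which we give in full. The argument for
Lemmas \ref{lem:char} and \ref{lem:squares} is essentially the treatment
of small conductors in \cite{BZ}. Averaging local densities over complete
residue systems is a familiar idea, seen for example in Gallagher's work
on singular series \cite{Gal}.

Throughout, $p,q,\ell$ are primes, $a,d,j,k,m,n$ are positive integers,
and $\mu$ is the M\"obius function. We write
\[
 \theta(x;d)=\sum_{\substack{p\le x\\ p\equiv1\bmod d}}\log p,\qquad
 \theta(x,\chi)=\sum_{p\le x}\chi(p)\log p,\qquad
 \theta(x)=\theta(x;1),
\]
and $P_w=\prod_{\ell\le w}\ell$. All implied constants are absolute.
We use Chebyshev's bounds $x\ll\theta(x)\ll x$ for $x\ge2$, and Mertens'
estimates. The latter give
\begin{equation}\label{eq:mertens}
 \exp\Big(-\sum_{u<\ell\le z}\frac2\ell\Big)
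 \ll\Big(\frac{\log u}{\log z}\Big)^2\qquad(u,z\ge2),
\end{equation}
the case $z\le u$ being trivial.

\section{Auxiliary lemmas}

We start with the standard upper bound sieve.

\begin{lemma}\label{lem:brun}
Let $f\in\mathbb Z[t]$ have degree at most $2$, with $f(0)=1$, and let
$\rho(\ell)$ be the number of its roots modulo $\ell$. Uniformly in $f$
and in $2\le w\le H$,
\[
 \#\{n\le H:(f(n),P_w)=1\}
 \ll H\prod_{\ell\le w}\Big(1-\frac{\rho(\ell)}{\ell}\Big).
\]
\end{lemma}

\begin{proof}
This is Brun's sieve \cite[Theorem 2.2]{HR}. The constant does not depend
on $f$, because $f(0)=1$ forces $\rho(\ell)\le\min(2,\ell-1)$.
\end{proof}

Let $R(x,d)$ be the sum of $|\theta(x,\chi)|$ over the primitive
characters $\chi$ modulo $d$. We quote two classical estimates, valid for
$x\ge2$ and $D\ge1$. By the Siegel--Walfisz theorem \cite[\S22]{Dav},
there is a constant $c>0$ such that
\begin{equation}\label{eq:SW}
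 \theta(x,\chi)\ll xe^{-c\sqrt{\log x}}
\end{equation}
for every nonprincipal $\chi$ of modulus at most $(\log x)^{20}$.
By Vaughan's mean value theorem \cite[\S28]{Dav},
\begin{equation}\label{eq:vaughan}
 \sum_{d\le D}R(x,d)\ll\big(x+x^{5/6}D+x^{1/2}D^2\big)(\log Dx)^4.
\end{equation}
(In \cite{Dav} both are stated for
$\psi(x,\chi)=\theta(x,\chi)+O(\sqrt x)$. The right-hand sides absorb the
difference.)

\begin{lemma}\label{lem:char}
For $x\ge2$,
\[
 \sum_{1<d\le x^{1/4}}\frac{R(x,d)}{\sqrt d}\ll\frac{x}{(\log x)^5}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:SW}, the terms with $d\le(\log x)^{20}$ contribute
$\ll x(\log x)^{30}e^{-c\sqrt{\log x}}$. Cover the remaining $d$ by
$O(\log x)$ intervals $(D,2D]$ with $(\log x)^{20}\le D\le x^{1/4}$.
By \eqref{eq:vaughan}, each interval contributes
\[
 \ll\big(xD^{-1/2}+x^{5/6}D^{1/2}+x^{1/2}D^{3/2}\big)(\log x)^4
 \ll\frac{x}{(\log x)^6}.\qedhere
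\]
\end{proof}

The weight $1/\sqrt d$ is what is needed to pass to square moduli.

\begin{lemma}\label{lem:squares}
Let $x\ge2$ and $E(k)=|\theta(x;k^2)-\theta(x)/\phi(k^2)|$. Then
\[
 \sum_{k\le x^{1/8}}kE(k)\ll\frac{x}{(\log x)^3}.
\]
\end{lemma}

\begin{proof}
In the identity
$\phi(k^2)\theta(x;k^2)=\sum_{\chi\bmod k^2}\theta(x,\chi)$, replace each
$\chi$ by the primitive character inducing it. Each term changes by at
most $\log k$, and the principal term becomes $\theta(x)$. Since
$\phi(k^2)=k\phi(k)$, we get
\[
 kE(k)\le k\log k+\frac1{\phi(k)}\sum_{d\mid k^2,\ d>1}R(x,d).
\]
Here $1/\phi(k)\ll(\log x)/k$ by Mertens' estimates. The $k$ with
$d\mid k^2$ are the multiples of
$\prod_{\ell^e\|d}\ell^{\lceil e/2\rceil}\ge\sqrt d$, so those up to
$x^{1/8}$ have reciprocal sum $\ll(\log x)/\sqrt d$. Therefore
\[
 \sum_{k\le x^{1/8}}kE(k)\ll x^{1/4}\log x
 +(\log x)^2\sum_{1<d\le x^{1/4}}\frac{R(x,d)}{\sqrt d},
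\]
and Lemma \ref{lem:char} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The pair $(2,5)$ shows that $1\le S(x)\le x^2$ for $x\ge5$, so we may
assume that $x$ is large. A product of two positive integers is a square
exactly when they have the same squarefree part. Hence $S(x)$ counts the
triples $(a,m,n)$, with $a$ squarefree and $m\ne n$, for which $am^2+1$
and $an^2+1$ are primes not exceeding $x$.

\subsection{The lower bound}

Let $M(y)$ be the number of primes $p\le x$ of the form $an^2+1$ with $a$
squarefree and $y<n\le2y$.

\begin{lemma}\label{lem:many}
Uniformly for integers $1\le y\le x^{1/9}$, we have $M(y)\gg x/(y\log x)$.
\end{lemma}

\begin{proof}
If $n^2\mid p-1$, then $(p-1)/n^2$ is squarefree unless
$\ell^2n^2\mid p-1$ for some $\ell$. Thus
\[
 M(y)\log x\ge\sum_{y<n\le2y}
 \Big(\theta(x;n^2)-\sum_\ell\theta(x;\ell^2n^2)\Big).
\]
Put $L=(\log x)^2$. By the trivial bound $\theta(x;d)\le(x\log x)/d$, the
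terms with $\ell>L$ total $O(x/(y\log x))$.

The other terms are of the form $\theta(x;k^2)$ with $k=jn$, where $j$ is
$1$ or a prime up to $L$. In particular $y<k\le x^{1/8}$. Replace each of
them by $\theta(x)/\phi(k^2)$. By Lemma \ref{lem:squares}, this costs
$O(x/(y(\log x)^3))$ for each $j$, and so $O(x/(y\log x))$ in all.
As $\phi(\ell^2n^2)\ge\ell(\ell-1)\phi(n^2)$, we obtain
\[
 M(y)\log x\ge\theta(x)\Big(1-\sum_\ell\frac1{\ell(\ell-1)}\Big)
 \sum_{y<n\le2y}\frac1{\phi(n^2)}-O\Big(\frac{x}{y\log x}\Big).
\]
The first bracket is at least $1/12$, because
$\sum_{j\ge2}1/(j(j-1))=1$ and $4$ is not prime. The sum over $n$ is at
least $1/(4y)$. Since $\theta(x)\gg x$, the lemma follows.
\end{proof}

\begin{proof}[Deduction of the lower bound]
Let $y$ be a power of $2$ with $(\log x)^2\le y\le x^{1/9}$. Among the
primes counted by $M=M(y)$, let $r(a)$ be the number with a given value
of $a$. Only $a\le x/y^2$ can occur, so the Cauchy--Schwarz inequality and
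Lemma \ref{lem:many} give
\[
 \sum_a r(a)(r(a)-1)\ge M\Big(\frac{My^2}{x}-1\Big)
 \gg\frac{x}{y\log x}\cdot\frac{y}{\log x}=\frac{x}{(\log x)^2}.
\]
The left side counts those triples in $S(x)$ that have $m,n\in(y,2y]$.
These intervals are disjoint and there are $\gg\log x$ of them, so
$S(x)\gg x/\log x$.
\end{proof}

\subsection{The upper bound}

For $w\ge2$, let $I_w(a,m,n)$ be $1$ if $(am^2+1)(an^2+1)$ is coprime to
$P_w$, and $0$ otherwise. This function has period $P_w$ in each variable.
Let $U_w(a)$ be its mean over $m,n$ modulo $P_w$, and let $V_w(m,n)$ be
its mean over $a$ modulo $P_w$. By the Chinese remainder theorem,
\[
 U_w(a)=\prod_{\ell\le w}\Big(1-\frac{\rho_a(\ell)}\ell\Big)^2,\qquad
 V_w(m,n)=\prod_{\ell\le w}\Big(1-\frac{\rho_{m,n}(\ell)}\ell\Big),
\]
where $\rho_a(\ell)$ and $\rho_{m,n}(\ell)$ count the roots $t$ modulo
$\ell$ of $at^2+1$ and of $(tm^2+1)(tn^2+1)$, respectively. Every factor
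lies in $[0,1]$, so in an upper bound we may discard any of them.
Lemma \ref{lem:brun}, applied to these two polynomials, gives
\begin{align}
 \sum_{m,n\le N}I_w(a,m,n)&\ll N^2\,U_w(a)
   &&\text{for all $a$ and all $N\ge w$,}\label{eq:sieve1}\\
 \sum_{a\le A}I_w(a,m,n)&\ll A\,V_w(m,n)
   &&\text{for all $m,n$ and all $A\ge w$.}\label{eq:sieve2}
\end{align}
Each of these inequalities bounds the average of the right side of the
other.

\begin{lemma}\label{lem:twice}
For $w\ge2$,
\[
 \sum_{m,n\le w}V_w(m,n)\ll\frac{w^2}{(\log w)^2}
 \qquad\text{and}\qquad
 \sum_{a\le w}U_w(a)\ll\frac{w}{(\log w)^2}.
\]
\end{lemma}

\begin{proof}
Take $N=A=w$. Average \eqref{eq:sieve1} over $a$ modulo $P_w$, and average
\eqref{eq:sieve2} over $m,n$ modulo $P_w$. This bounds the two sums by
$O(w^2\delta)$ and $O(w\delta)$, where $\delta$ is the mean of $I_w$ over
all three variables.

Modulo an odd prime $\ell$, the congruence $am^2\equiv-1$ holds for
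$\ell(\ell-1)$ triples $(a,m,n)$, and so does $an^2\equiv-1$. Both hold
for $2(\ell-1)$ triples, since then $n\equiv\pm m$. So at least one holds
for $2(\ell-1)^2$ triples, and
\[
 \delta\le\prod_{2<\ell\le w}\Big(1-\frac{2(\ell-1)^2}{\ell^3}\Big)
 \ll\frac1{(\log w)^2}.\qedhere
\]
\end{proof}

We can now sieve a box however unequal its sides $A$ and $N$ may be.

\begin{lemma}\label{lem:box}
Let $A,N\ge2$ and $z=(AN^2)^{1/3}$. Then
\[
 T:=\sum_{a\le A}\mu(a)^2\sum_{m<n\le N}I_z(a,m,n)
 \ll\frac{AN^2}{(\log z)^2}.
\]
\end{lemma}

\begin{proof}
The number $z$ lies between $A$ and $N$, so there are two cases.

\emph{Case 1: $N\le z\le A$.}
If $m<n\le N$ and $\ell>2N$, then $\ell\nmid mn(n-m)(n+m)$, and so
$\rho_{m,n}(\ell)=2$. Discarding the primes in $(N,2N]$ and using
\eqref{eq:mertens}, we get $V_z(m,n)\ll V_N(m,n)(\log N/\log z)^2$.
By \eqref{eq:sieve2} and Lemma \ref{lem:twice},
\[
 T\ll A\Big(\frac{\log N}{\log z}\Big)^2\sum_{m<n\le N}V_N(m,n)
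 \ll\frac{AN^2}{(\log z)^2}.
\]

\emph{Case 2: $A\le z\le N$.}
For squarefree $a\le A$, let $\chi_a$ be the primitive quadratic character
of the field $\mathbb Q(\sqrt{-a})$. These characters are distinct, their
conductors lie in $(1,4A]$, and $\rho_a(\ell)=1+\chi_a(\ell)$ for
$\ell>A$. Put $Y=A^{12}$ and
\[
 J(a)=\int_Y^\infty|\theta(t,\chi_a)|\,(\log t)^2\,\frac{dt}{t^2}.
\]
For $t\ge Y$ we have $4A\le t^{1/4}$, so Lemma \ref{lem:char} gives
\begin{equation}\label{eq:J}
 \sum_{a\le A}\mu(a)^2J(a)
 \ll\sqrt A\int_Y^\infty\frac{dt}{t(\log t)^3}\ll\sqrt A.
\end{equation}

Fix $a$. As $J(a)$ is finite, there is a least real number $u\ge Y$ with
\[
 \int_u^\infty|\theta(t,\chi_a)|\,\frac{dt}{t^2}\le1.
\]
Either $u=Y$, or this integral equals $1$, in which case
$(\log u)^2\le J(a)$. In both cases
\begin{equation}\label{eq:u}
 (\log u)^2\ll(\log A)^2+J(a).
\end{equation}
If $u<z$, then partial summation, Chebyshev's bound and the choice of $u$
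give
\[
 \sum_{u<\ell\le z}\frac{\chi_a(\ell)}\ell
 =\Big[\frac{\theta(t,\chi_a)}{t\log t}\Big]_u^z
 +\int_u^z\theta(t,\chi_a)\frac{1+\log t}{(t\log t)^2}\,dt\ll1.
\]
If $u\ge z$, the sum is empty. Now discard the primes in $(A,u]$ from
$U_z(a)$. By \eqref{eq:mertens},
\[
 U_z(a)\le U_A(a)\exp\Big(-2\sum_{u<\ell\le z}\frac{1+\chi_a(\ell)}\ell\Big)
 \ll U_A(a)\Big(\frac{\log u}{\log z}\Big)^2.
\]
Together with \eqref{eq:sieve1}, \eqref{eq:u} and $U_A(a)\le1$, this
yields
\[
 T\ll\frac{N^2}{(\log z)^2}\sum_{a\le A}\mu(a)^2
 \big(U_A(a)(\log A)^2+J(a)\big).
\]
The last sum is $O(A)$ by Lemma \ref{lem:twice} and \eqref{eq:J}.
\end{proof}

\begin{proof}[Deduction of the upper bound]
By symmetry it is enough to count the triples in $S(x)$ with $m<n$.
Put $z=2x^{1/3}$. The prime $am^2+1$ determines $a$ and $m$, and
$n<\sqrt x$, so at most $z\sqrt x=2x^{5/6}$ triples have $am^2+1\le z$.

Every other triple has $I_z(a,m,n)=1$. Let $N$ be the power of $2$ with
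$N/2<n\le N$, and put $A=8x/N^2$. Then $2\le N<2\sqrt x$, $A>2$, $a\le A$
and $AN^2=z^3$. By Lemma \ref{lem:box}, each of the $O(\log x)$ values of
$N$ accounts for $O(x/(\log x)^2)$ triples. Hence $S(x)\ll x/\log x$, and
Theorem \ref{thm:main} is proved.
\end{proof}

We remark that both of our constants are ineffective, since both depend on
\eqref{eq:SW}. In \cite{FP} the Siegel--Walfisz theorem enters only the
upper bound.

\begin{thebibliography}{99}

\bibitem{AGP}
W.~R. Alford, A.~Granville and C.~Pomerance,
\emph{There are infinitely many Carmichael numbers},
Ann. of Math. (2) \textbf{139} (1994), 703--722.

\bibitem{BZ}
S.~Baier and L.~Zhao,
\emph{Bombieri--Vinogradov type theorems for sparse sets of moduli},
Acta Arith. \textbf{125} (2006), 187--201; arXiv:math/0602116.

\bibitem{Bak}
R.~Baker,
\emph{Primes in arithmetic progressions to spaced moduli. III},
Acta Arith. \textbf{179} (2017), 125--132.

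\bibitem{BL}
W.~D. Banks and F.~Luca,
\emph{Power totients with almost primes},
Integers \textbf{11A} (2011), Article 4.

\bibitem{Dav}
H.~Davenport,
\emph{Multiplicative number theory}, 3rd ed., revised by H.~L. Montgomery,
Graduate Texts in Mathematics 74, Springer, New York, 2000.

\bibitem{Fre}
T.~Freiberg,
\emph{Products of shifted primes simultaneously taking perfect power
values}, J. Aust. Math. Soc. \textbf{92} (2012), 145--154; arXiv:1008.1978.

\bibitem{FP}
T.~Freiberg and C.~Pomerance,
\emph{A note on square totients},
Int. J. Number Theory \textbf{11} (2015), 2265--2276; arXiv:1410.8109.

\bibitem{Gal}
P.~X. Gallagher,
\emph{On the distribution of primes in short intervals},
Mathematika \textbf{23} (1976), 4--9.

\bibitem{GS}
A.~Granville and K.~Soundararajan,
\emph{The distribution of values of $L(1,\chi_d)$},
Geom. Funct. Anal. \textbf{13} (2003), 992--1028.

\bibitem{HR}
H.~Halberstam and H.-E. Richert,
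\emph{Sieve methods}, Academic Press, London, 1974.

\end{thebibliography}

\end{document}
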